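\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\sll}{{\mathfrak{sl}_2}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf An explicit symmetric Gelfand-Tsetlin basis\\ for products of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan's linear BTK algorithm gives a symmetric Jordan basis for the up
operator on a product of chains. On a Boolean algebra this basis is
orthogonal and is a symmetric Gelfand-Tsetlin basis. We give a formula for a
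symmetric Gelfand-Tsetlin basis on every power of every finite chain,
answering a question of Srinivasan. The vectors are integral, and the
starting vectors of the Jordan chains are polynomials that do not depend on
the length of the factors. A determinantal modification makes the basis
orthogonal, with explicit singular values. We also obtain an explicit
symmetric Jordan basis for the lattice of partitions in a rectangle, and we
characterize the output of the linear BTK algorithm on any product of chains.
\end{abstract}

\section{Introduction}

Srinivasan \cite{S} turned the chain decomposition of de Bruijn, Tengbergen,
and Kruyswijk (BTK) \cite{BTK} into an algorithm that writes down a symmetric
Jordan basis for a product of chains. For the Boolean algebra he proved much
more: the basis is orthogonal, its singular values are explicit, and it is
adapted to the tower of symmetric groups. He asked for an explicit basis with
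the last property on the $n$th power of an arbitrary chain. We construct such
a basis, and then arrange for the other two properties as well.

Let $P$ be a finite graded poset with ranks $0,\ldots,N$, and let $V(P)$ be
the complex vector space with basis $P$. The {\em up operator} $U$ sends an
element of $P$ to the sum of its upper covers. A {\em symmetric Jordan chain}
is a sequence $(v_\rho,\ldots,v_{N-\rho})$ of nonzero vectors, with $v_i$
supported on rank $i$, in which $U$ sends each vector to the next and kills
the last. We call $v_\rho$ its {\em starting vector}. A basis of $V(P)$ made
up of such chains is a {\em symmetric Jordan basis} (SJB).

Write $M(n,k_1,\ldots,k_n)$ for the set of integer vectors $\alpha$ with
$0\le\alpha_i\le k_i$, ordered componentwise, and write $M(n,k)$ when all
$k_i$ equal $k$. The symmetric group $S_n$ acts on $M(n,k)$ and commutes with
$U$. Let $X_i=(1,i)+\cdots+(i-1,i)\in\C[S_n]$ be the Young-Jucys-Murphy
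elements. An irreducible $S_n$-module has a basis of simultaneous
eigenvectors of $X_1,\ldots,X_n$, unique up to scalars, called its
{\em Gelfand-Tsetlin basis} (GZ-basis) \cite{OV}. A {\em symmetric
Gelfand-Tsetlin basis} (SGZB) of $V(M(n,k))$ is a SJB that is also a union of
GZ-bases of irreducible submodules. This restates the definition in
\cite[Section 4]{S}, where two problems are posed: to characterize the linear
BTK basis, and to construct a SGZB of $V(M(n,k))$ explicitly. Both are solved
there for $k=1$.

For $n\ge3$ and $k\ge2$ the linear BTK basis is not a SGZB (Remark
\ref{not}), so a different construction is needed. In Section 2 we identify
$V(M(n,k))$ with the polynomials in $x_1,\ldots,x_n$ of degree at most $k$ in
each variable. Our starting vectors are
\begin{equation}\label{main}
v(T,\nu,G)=Y_T\,[\,B_{T,\nu}\,,\,\Delta_\nu F_G\,].
\end{equation}
Here $T$ is a standard Young tableau, $\nu$ is a sequence of partitions
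satisfying certain inequalities, and $G$ is a graph from a combinatorially
defined list. The polynomials $B_{T,\nu}$, $\Delta_\nu$, $F_G$ are explicit
sums of products of differences of variables, the bracket is a signed sum of
products of coefficients, and $Y_T$ is a product of factors $X_i-c$. No step
involves solving equations or testing linear independence. The definitions
are completed in Section 4, where we prove our main result.

\begin{thm}\label{mt1}
For all $n,k\ge1$, the vectors \eqref{main} are the starting vectors of a SGZB
of $V(M(n,k))$. Moreover:

\noindent (i) Every vector of this basis has integral coordinates in the basis
$M(n,k)$.

\noindent (ii) The polynomials \eqref{main} do not depend on $k$, and their
index sets can be taken to increase with $k$. Together they form a basis of
the translation invariant polynomials in $x_1,\ldots,x_n$. The starting
vectors for $M(n,k)$ are exactly those of degree at most $k$ in each variable.
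\end{thm}

The alternating part of this basis is an explicit SJB for the lattice
$L(n,k')$ of partitions in an $n\times k'$ rectangle, where $k'=k-n+1$
(Corollary \ref{young}). The existence of a SJB for that lattice is due to
Stanley \cite{St1}.

We turn to orthogonality. Give $V(M(n,k_1,\ldots,k_n))$ the inner product in
which distinct elements of the poset are orthogonal and
\begin{equation}\label{ip}
\langle\alpha,\alpha\rangle=\prod_{i=1}^n\frac{\alpha_i!\,k_i!}{(k_i-\alpha_i)!}.
\end{equation}
For the Boolean algebra this is the standard inner product. In general the
weights are forced on us, by Theorem \ref{mt3}(ii) below. The next result is
proved in Section 5.

\begin{thm}\label{mt2}
For all $n,k\ge1$, the determinants \eqref{gram} in the vectors \eqref{main}
are the starting vectors of an orthogonal SGZB of $V(M(n,k))$ with integral
coordinates. With $N=nk$, each of its chains $(v_\rho,\ldots,v_{N-\rho})$
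satisfies
\begin{equation}\label{sv}
\frac{\|v_{i+1}\|}{\|v_i\|}=\sqrt{(i+1-\rho)(N-\rho-i)},\qquad
\rho\le i<N-\rho .
\end{equation}
\end{thm}

The determinants in question are Gram determinants, and we do not have a
product formula for them. Some modification of \eqref{main} is unavoidable:
Proposition \ref{nogo} shows that no family of orthogonal SGZB's has property
(ii) of Theorem \ref{mt1}. Chains of unequal lengths are treated in Remark
\ref{unequal}.

The first of Srinivasan's two problems is much easier. The linear BTK basis
turns out to be the classical basis obtained by successive Clebsch-Gordan
coupling. Let $C_j$ be the Casimir operator of $\sll$ acting on the first $j$
factors. We prove the following in Section 2.

\begin{thm}\label{mt3}
Let $n\ge2$, let $k_1,\ldots,k_n\ge1$, and put $M=M(n,k_1,\ldots,k_n)$ and
$N=\sum k_i$.

\noindent (i) Up to scalars, the linear BTK basis is the only SJB of $V(M)$
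consisting of simultaneous eigenvectors of $C_2,\ldots,C_n$. It is orthogonal
for \eqref{ip} and satisfies \eqref{sv}.

\noindent (ii) An inner product for which both $M$ and some SJB are orthogonal
is a multiple of \eqref{ip} on each rank. The standard inner product admits
an orthogonal SJB if and only if $k_1=\cdots=k_n\in\{1,2\}$.
\end{thm}

We now describe earlier work and what we take from it. Filmus \cite{F} gave a
closed formula for the basis when $k=1$, and there are analogs of \cite{S} for
subspace lattices \cite{S2} and wreath products \cite{MS}. By Schur-Weyl
duality, our problem amounts to decomposing the irreducible polynomial
representations of $GL_{k+1}$ under the principal $\sll$. For $k=2$ this is
the restriction from $SU(3)$ to $SO(3)$, where nonorthogonal bases go back to
Elliott \cite{E}. For general $k$ the {\em number} of chains is governed by
the KOH identity of O'Hara and Zeilberger \cite{O,Z} and by the identity that
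Goodman, O'Hara, and Stanton \cite{GOS} derived from work of Kirillov and
Reshetikhin \cite{KR}. Pak, Panova, and Swanson \cite{PPS} recently unwound
these identities into a count of marked trees. Our pairs $(\nu,G)$ carry
essentially the same data as their trees, and \eqref{main} attaches a vector
to each.

Our proofs use specialization to diagonals, a method of Stoyanovsky and Feigin
\cite{SF}. Ardonne, Kedem, and Stone \cite{AKS2} applied it to rational
functions in several sets of variables to obtain filtrations and character
formulas. The graphs $K_\mu$ of Section 3 and their colouring property come
from \cite{RR,AKS1,R}, and Read \cite{R} used them to give bases of spaces of
symmetric polynomials of bounded degree. Those bases are not Jordan bases. We
obtain one by iterating the construction and combining it with the classical
replacement of a transvectant by one of its terms \cite{GY}. The rational
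functions of Section 4 are the weight functions of Schechtman and Varchenko
\cite{SV}. The main new step is Theorem \ref{split}, which gives, for every
irreducible representation of $S_n$, an explicit direct sum decomposition of
its multiplicity space as an $\sll$-module.

\section{Polynomials and the linear BTK algorithm}

Take finitely many variables $z_v$, each with a {\em capacity} $p_v$, a
nonnegative integer. Put $N=\sum p_v$, and let $V(p)$ be the space of
polynomials of degree at most $p_v$ in each $z_v$. The operators
\[
U=\sum_v(p_vz_v-z_v^2\partial_v),\qquad D=\sum_v\partial_v,\qquad
H=[U,D]=2\sum_vz_v\partial_v-N
\]
make $V(p)$ an $\sll$-module. We identify $V(p)$ with the space of the product
of chains of lengths $p_v$ by
\begin{equation}\label{id}
z^\alpha=\Big(\prod_v(p_v-\alpha_v)!\Big)\,\alpha .
\end{equation}
Then degree is rank and $U$ is the up operator. The operator $D$ lowers the
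coordinate $\alpha_v$ with coefficient $\alpha_v(p_v-\alpha_v+1)$, so $D$ is
the adjoint of $U$ for \eqref{ip}. The kernel of $D$ consists of the
translation invariant polynomials. For a submodule $W$ put
$W^0=W\cap\ker D$. We need three standard facts.

\medskip
\noindent (A) A nonzero $f\in W^0$, homogeneous of degree $\rho$, starts a
symmetric Jordan chain, and
\begin{equation}\label{du}
DU^{j+1}f=(j+1)(N-2\rho-j)U^jf .
\end{equation}
By adjointness this chain satisfies \eqref{sv}. It spans an irreducible module
of dimension $l+1$, where $l=N-2\rho$, on which the Casimir operator
$H^2+2UD+2DU$ acts as $l(l+2)$. The chains started by a homogeneous basis of
$W^0$ form a basis of $W$. The tensor product of irreducibles of dimensions
$l+1$ and $l'+1$ has $\min(l,l')+1$ irreducible summands.

\medskip
\noindent (B) Multiplication $V(p)\otimes V(q)\to V(p+q)$ is $\sll$-linear, by
the Leibniz rule. The difference $z_v-z_w$ is {\em invariant}, that is, killed
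by $\sll$, when $z_v,z_w$ have capacity $1$ and all other capacities are $0$.
Hence a product of differences in which each $z_v$ occurs exactly $p_v$ times
is invariant in $V(p)$.

\medskip
\noindent (C) Define a bilinear form on $V(p)$ by
\begin{equation}\label{form}
[z^\alpha,z^\beta]=
\begin{cases}\prod_v(-1)^{\alpha_v}\alpha_v!\,\beta_v!&\text{if }\alpha+\beta=p,\\
0&\text{otherwise.}\end{cases}
\end{equation}
A check on monomials gives $[Uf,g]+[f,Ug]=0=[Df,g]+[f,Dg]$. For
$f=\sum c_\alpha z^\alpha$ put $f^\dagger=z^p\bar f(-1/z)$, where the bar
conjugates coefficients. Then
\begin{equation}\label{pos}
[f,f^\dagger]=\sum_\alpha|c_\alpha|^2\prod_v\alpha_v!\,(p_v-\alpha_v)!>0
\qquad(f\ne0).
\end{equation}
The operation $\dagger$ respects the multiplication in (B), and it fixes the
invariant products of differences described there.

\begin{proof}[Proof of Theorem \ref{mt3}]
(i) We recall the algorithm of \cite[Section 3]{S}. On $M(2,p,q)$ it takes the
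chain starting at $(0,0)$. If $p,q>0$, it adds the image of the basis already
built for $M(2,p-1,q-1)$ under
\[
(i,j)\mapsto(p-i)\,(i,j+1)-(q-j)\,(i+1,j).
\]
By \eqref{id}, this map is multiplication by $z_2-z_1$. So the starting
vectors are multiples of $(z_2-z_1)^j$, $0\le j\le\min(p,q)$. They lie in
$\ker D$, and their chains have distinct lengths.

For $n$ factors the algorithm takes each chain, say with $l+1$ vectors, of the
basis for the first $n-1$ factors. It identifies the tensor product of this
chain and the last factor with $M(2,l,k_n)$, and applies the case $n=2$. By
induction and \eqref{du}, the identification commutes with $D$ as well as $U$.
So all starting vectors lie in $\ker D$, and \eqref{sv} holds. The operators
$C_2,\ldots,C_{n-1}$ act on a new chain by the same scalars as on the old one,
and $C_n$ separates the new chains that come from one old chain. Thus the
spans of the chains are exactly the joint eigenspaces of $C_2,\ldots,C_n$.
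Each meets each rank in dimension at most one, which gives uniqueness. The
$C_j$ are self-adjoint, which gives orthogonality.

(ii) Let $(\,,\,)$ be such an inner product, let $\hat0$ be the least element
of $M$, and fix a rank $d$. One vector of the SJB in rank $d$ is a multiple of
$U^d\hat0$. The others span a hyperplane in that rank. Their chains end below
rank $N$, so $U^{N-d}$ kills this hyperplane. Hence the functionals
$(\,\cdot\,,U^d\hat0)$ and $U^{N-d}$ on rank $d$ are proportional. Counting
saturated chains, their values at $\alpha$ are
\[
\frac{d!}{\prod\alpha_i!}\,(\alpha,\alpha)\qquad\text{and}\qquad
\frac{(N-d)!}{\prod(k_i-\alpha_i)!}.
\]
This proves the first assertion. By it and (i), the standard inner product
admits an orthogonal SJB exactly when \eqref{ip} is constant on each rank.
Rank $1$ forces all $k_i$ to have one value $k$. If $k\ge2$, rank $2$ forces
$2k(k-1)=k^2$, so $k=2$. Conversely, for $k=1,2$ the weight \eqref{ip} equals
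$k^d$ on rank $d$.
\end{proof}

\begin{remark}\label{not}
For $n\ge3$ and $k\ge2$, the linear BTK basis of $V(M(n,k))$ contains a
multiple of $(z_1-z_2)^2$. This is not an eigenvector of $X_3$.
\end{remark}

\section{Graphs and symmetric polynomials}

In this section we define the graphs $G$ and polynomials $F_G$ of
\eqref{main}. We begin with a divisibility lemma that is basic to the method
of \cite{SF}; see also \cite{AKS1,R}.

\begin{lemma}\label{div}
Let $a\ge b\ge1$, and let $f$ be a polynomial that is symmetric in
$z_1,\ldots,z_{a+b}$ and may involve other variables. Let $f_j(y,y')$ be
obtained by setting $j$ of the $z_i$ equal to $y'$ and the rest equal to $y$.
If $f_j=0$ for $0\le j<b$, then $(y-y')^{2b}$ divides $f_b$.
\end{lemma}

\begin{proof}
The part of $f(y+w_1,\ldots,y+w_{a+b})$ of degree $e$ in $w$ is a combination
of products of at most $e$ power sums in $w$. Hence
$f_j(y,y+h)=\sum_eh^e\phi_e(j)$, where $\phi_e$ is a polynomial of degree at
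most $e$ in $j$. By hypothesis and symmetry, $f_j=0$ for $j<b$ and for $j>a$.
These are $2b$ values of $j$, so $\phi_e=0$ for $e<2b$.
\end{proof}

A {\em type} is a list $\tau=((m_1,p_1),\ldots,(m_b,p_b))$ of pairs of
integers $m_i\ge1$, $p_i\ge0$. It describes a set of vertices divided into
{\em blocks}, the $i$th block having $m_i$ vertices of capacity $p_i$. Attach
a variable to each vertex. Let $W(\tau)$ be the $\sll$-module of polynomials
that respect the capacities and are symmetric in each block. Its dimension is
$\prod\binom{m_i+p_i}{m_i}$.

A {\em graph of type $\tau$} is a loopless directed multigraph $G$ on these
vertices in which the number of edges at each vertex is at most its capacity.
The unused capacity is the {\em free valence} of the vertex, and $\fr(G)$ is
the sum of the free valences. Put
\[
F_G=\sum_\sigma\ \prod_{\text{edges }v\to w}(z_{\sigma v}-z_{\sigma w}),
\]
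where $\sigma$ runs over the permutations preserving each block. Then
$F_G\in W(\tau)^0$ and $HF_G=-\fr(G)F_G$. So $F_G$, if nonzero, starts a chain
of $\fr(G)+1$ vectors.

We define a list $\G(\tau)$ of graphs of type $\tau$ by three rules.

\medskip
\noindent (G1) If there is only one vertex, the list consists of the graph
without edges.

\medskip
\noindent (G2) If there are several blocks, let $\tau''$ be the last block and
$\tau'$ the rest. For each $G'\in\G(\tau')$, each $G''\in\G(\tau'')$, and each
$0\le j\le\min(\fr(G'),\fr(G''))$, list one graph obtained from the disjoint
union by adding $j$ edges from $G'$ to $G''$.

\medskip
\noindent (G3) Let $\tau=((m,p))$ with $m\ge2$. Take any partition
$\mu=(\mu_1,\ldots,\mu_\ell)$ of $m$ with $2(\ell-1)\le p$, and identify the
vertices with the cells $(r,c)$ of its diagram. Let $K_\mu$ have the edges
\[
(r,c)\to(s,c)\quad\text{and}\quad(r,c+1)\to(s,c)
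\qquad(r<s,\ 1\le c\le\mu_s),
\]
where $(r,\mu_r+1)$ means $(r,1)$. A cell has at most two edges to each other
row, so $K_\mu$ has type $\tau$. The total free valence of row $r$ is
\begin{equation}\label{rowcap}
\mu_rp-2\sum_{s\ne r}\min(\mu_r,\mu_s).
\end{equation}
Let $\tau(\mu)$ be the type whose vertices are the rows, with capacities
\eqref{rowcap}, and whose blocks are the sets of rows of equal length, ordered
by length. For each such $\mu$ and each $G'\in\G(\tau(\mu))$, list one graph
obtained from $K_\mu$ by adding, for every edge $r\to s$ of $G'$, an edge from
a cell of row $r$ to a cell of row $s$.

\medskip
In (G2) and (G3) the ends of the new edges may be chosen in any way that
respects the capacities. For instance, one may always take the first eligible
vertex with free valence left. The recursion terminates, since each step
lowers the number of vertices, except that $\mu=(1^m)$ keeps this number and
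lowers the capacity.

\begin{thm}\label{graphs}
The polynomials $F_G$, $G\in\G(\tau)$, form a basis of $W(\tau)^0$.
\end{thm}

\begin{proof}
We use induction along the recursion. Case (G1) is clear.

In case (G2), add a new variable $t$ to each variable of the last block. Then
$F_G$ becomes a polynomial of degree $j$ in $t$, with leading coefficient
$(-1)^jF_{G'}F_{G''}$. For fixed $j$ these coefficients are independent, by
induction. So the $F_G$ are independent. Since
$W(\tau)=W(\tau')\otimes W(\tau'')$, their number is $\dim W(\tau)^0$ by (A).

Consider case (G3). For $f\in W(\tau)$ and a partition $\kappa$ of $m$, let
$f_\kappa$ be obtained by setting $\kappa_r$ of the variables equal to $y_r$,
for each $r$. Put $\Delta_\mu=\prod_{r<s}(y_r-y_s)^{2\mu_s}$, and order
partitions lexicographically. We claim that, if $G$ comes from $(\mu,G')$,
then
\begin{equation}\label{tri}
(F_G)_\kappa=0\quad\text{for }\kappa>\mu,\qquad
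(F_G)_\mu=\Big(\prod_r\mu_r!\Big)\Delta_\mu F_{G'}.
\end{equation}
A term of $(F_G)_\kappa$ gives a colouring of the cells that uses colour $r$
exactly $\kappa_r$ times, and each such colouring arises $\prod\kappa_r!$
times. The term vanishes unless adjacent cells have different colours. Let
column $c$ have height $h_c$. Columns are cliques of $K_\mu$, so a nonzero
term requires
\[
\kappa_1+\cdots+\kappa_j\le\sum_c\min(j,h_c)=\mu_1+\cdots+\mu_j
\qquad\text{for all }j.
\]
This gives the first part of \eqref{tri}. If $\kappa=\mu$ we have equality
throughout, so column $c$ uses exactly the colours $1,\ldots,h_c$. The colour
of a cell $(r,c+1)$ therefore occurs in column $c$. It cannot occur at $(s,c)$
with $s>r$, because that cell is adjacent to $(r,c+1)$. By induction on $r$,
the colours of the cells $(s,c)$ with $s<r$ are already used by the cells
$(s,c+1)$. So $(r,c+1)$ has the colour of $(r,c)$. Thus the colourings that
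contribute are constant on rows, and are given by the permutations of rows of
equal length. For each of them the edges of $K_\mu$ contribute $\Delta_\mu$.
Summing the contributions of the other edges gives $F_{G'}$, and \eqref{tri}
follows.

Given a nontrivial linear relation among the $F_G$, specialize at the largest
$\mu$ that occurs. By \eqref{tri} we get a nontrivial relation among the
$F_{G'}$, a contradiction.

To prove spanning, let $0\ne f\in W(\tau)^0$, and let $\mu$ be the largest
partition with $f_\mu\ne0$. Moving cells from a row to a row at least as long
gives a larger partition. So Lemma \ref{div} applies to each pair of rows, and
$f_\mu=\Delta_\mu g$ for a nonzero polynomial $g$. This $g$ is translation
invariant and symmetric in rows of equal length, and its degree in $y_r$ is at
most \eqref{rowcap}. For the last row that bound is $\mu_\ell(p-2(\ell-1))$.
Hence $\mu$ is allowed in (G3), and $g\in W(\tau(\mu))^0$. By induction and
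\eqref{tri}, we can subtract from $f$ a combination of the $F_G$ so that all
specializations at $\kappa\ge\mu$ vanish. Repeating this reduces $f$ to zero,
since $f_{(1^m)}$ is $f$ itself.
\end{proof}

\begin{remark}\label{nest}
If the capacities of the blocks of $\tau$ are increased, then $\G(\tau)$
extends to a list for the new type. This follows by induction along the
recursion: free valences and the capacities \eqref{rowcap} do not decrease, so
every choice of $\mu$, of $j$, and of ends of edges remains allowed.
\end{remark}

\begin{cor}\label{young}
For $G\in\G(((n,k)))$, expand $F_G=\sum_\kappa a_{G,\kappa}s_\kappa$ in Schur
polynomials. The vectors
\[
\sum_{\kappa\in L(n,k)}a_{G,\kappa}\Big(\prod_{i=1}^n(k+i-1-\kappa_i)!\Big)\,\kappa
\]
are the starting vectors of a SJB of $V(L(n,k))$.
\end{cor}

\begin{proof}
Let $\delta=(n-1,\ldots,1,0)$. The map
$\kappa\mapsto\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma(\kappa+\delta)$
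identifies $V(L(n,k))$ with the alternating part of $V(M(n,k+n-1))$. It
commutes with the up operators and matches the middle ranks. By (B),
multiplication by $\prod_{i<j}(z_i-z_j)$ is an $\sll$-isomorphism from
$W(((n,k)))$ onto this alternating part. Now use Theorem \ref{graphs}, (A),
and \eqref{id}.
\end{proof}

\begin{example}
Let $\tau=((4,3))$. The partition $(4)$ gives the graph without edges. The
partition $(3,1)$ gives a path with two edges plus an isolated vertex, and a
star with three edges. The partition $(2,2)$ gives a $4$-cycle, and a
$4$-cycle with two opposite edges doubled. The five chains have $13,9,7,5,1$
vectors, and $\dim W(\tau)=\binom74=35$.
\end{example}

\section{Symmetric Gelfand-Tsetlin basis}

We first define the remaining ingredients of \eqref{main}. Fix a partition
$\lambda$ of $n$ with $\ell$ parts, and put
$n_a=\lambda_{a+1}+\cdots+\lambda_\ell$. A {\em configuration} is a sequence
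$\nu=(\nu^0,\ldots,\nu^{\ell-1})$, where $\nu^a$ is a partition of $n_a$ and
$\nu^0=(1^n)$. The parts of $\nu^a$ are the {\em strings of level $a$}. Write
$|s|$ for the size of a string $s$, and put $r\wedge s=\min(|r|,|s|)$. Let
$d(\nu)$ be the number of strings of level $1$. For $s$ of level $a\ge1$ put
\[
q_s=\sum_{r\text{ of level }a\pm1}(r\wedge s)-2|s|,\qquad
P_s=q_s-2\sum_{r\ne s\text{ of level }a}(r\wedge s).
\]
The configuration is {\em admissible} if all $P_s\ge0$. In that case let
$\tau_\nu$ be the type whose vertices are the strings of positive level, with
capacities $P_s$, and whose blocks are the sets of strings of equal level and
size. Order the blocks by level and then by size. If $\ell=1$ there are no
blocks and $W(\tau_\nu)=\C$. When $d(\nu)\le k$, let $\tau_{\nu,k}$ be
$\tau_\nu$ preceded by the block $(n,k-d(\nu))$ of strings of level $0$.

Attach a variable $u_s$ to each string. Number the strings of level $0$ as
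$1,\ldots,n$, and write $u_i=x_i$ for them. In products, $r\sim s$ runs over
unordered pairs of distinct strings of the same positive level, and $r\prec s$
runs over pairs in which the level of $s$ is one more than that of $r$. Put
\[
\Delta_\nu=\prod_{r\sim s}(u_r-u_s)^{2(r\wedge s)}.
\]

Let $T$ be a filling of the diagram of $\lambda$ by $1,\ldots,n$, each used
once. Let $\Delta_T$ be the product of the $x_i-x_j$ with $i$ above $j$ in a
column of $T$. A {\em placement} $I$ assigns to each string $r$ a set $I_r$ of
$|r|$ columns of $T$, subject to two conditions:
\begin{itemize}
\item for $i$ of level $0$, $I_i$ consists of the column containing $i$;
\item a column of height $h$ lies in $I_r$ for exactly $\max(h-a,0)$ strings
$r$ of level $a$.
\end{itemize}
Summing over placements, define
\begin{equation}\label{B}
B_{T,\nu}=\Delta_T\sum_I\ \prod_{r\sim s}(u_r-u_s)^{2|I_r\cap I_s|}
\prod_{r\prec s}(u_r-u_s)^{(r\wedge s)-|I_r\cap I_s|}.
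\end{equation}
All exponents are nonnegative. Finally, if $T$ is standard, let $c_T(i)$ be the
column number minus the row number of $i$, and put
\[
Y_T=\prod_{i=2}^n\ \prod_{\substack{-i<c<i\\ c\ne c_T(i)}}(X_i-c).
\]

In \eqref{main}, $T$ runs over the standard tableaux with $n$ cells, $\nu$ over
the admissible configurations for the shape of $T$ with $d(\nu)\le k$, and $G$
over $\G(\tau_{\nu,k})$. The bracket is the form \eqref{form} in the variables
$u_s$ of positive level, with capacities $q_s$. It treats the $x_i$ as
scalars, so its value is a polynomial in $x$.

We use two published counts. The first is due to Kirillov and Reshetikhin
\cite[Theorems 4.2 and 4.7(iii)]{KR}; see also \cite{GOS} and
\cite[Section 2.1]{K}. For each $d$,
\begin{equation}\label{KR}
\sum_{\nu\text{ admissible},\ d(\nu)=d}\dim W(\tau_\nu)
=\#\{\text{standard tableaux of shape $\lambda$ with $d$ descents}\}.
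\end{equation}
Admissibility is usually stated as
$Q_i(\nu^{a-1})-2Q_i(\nu^a)+Q_i(\nu^{a+1})\ge0$ for all $i$ and $1\le a<\ell$,
where $Q_i(\mu)=\sum_r\min(i,\mu_r)$. This is equivalent to our condition.
Indeed, the left side equals $P_s$ when $i=|s|$ for a string $s$ of level $a$,
it is concave at all other $i\ge1$, it is $0$ at $i=0$, and it is
$\lambda_a-\lambda_{a+1}$ for large $i$.

Let $S^\lambda$ be the Specht module. The second count is Schur-Weyl duality
combined with \cite[Proposition 7.19.12]{St2}:
\begin{equation}\label{SW}
\dim\Hom_{S_n}(S^\lambda,V(M(n,k)))=s_\lambda(1^{k+1})
=\sum_T\binom{n+k-\operatorname{des}T}{n},
\end{equation}
where $T$ runs over the standard tableaux of shape $\lambda$ and
$\operatorname{des}T$ is the number of descents.

Recall that $S^\lambda$ is spanned, inside the module with the tabloids of
shape $\lambda$ as basis, by the polytabloids
$e_T=\sum_\sigma\operatorname{sgn}(\sigma)\{\sigma T\}$, where $\sigma$
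preserves the columns of $T$. We realize this module by rational functions.
Take variables $t^a_1,\ldots,t^a_{n_a}$ of level $a$, for $0\le a<\ell$, with
$t^0_i=x_i$. A {\em linking} $\phi$ is a sequence of injections
$\phi_a:\{1,\ldots,n_a\}\to\{1,\ldots,n_{a-1}\}$, $1\le a<\ell$. Its weight is
\[
w(\phi)=\prod_{a\ge1}\prod_{j=1}^{n_a}\big(t^{a-1}_{\phi_a(j)}-t^a_j\big)^{-1}.
\]
A linking divides the variables into $n$ paths, one starting at each $x_i$,
and exactly $\lambda_b$ of the paths have $b$ variables. So it determines a
tabloid: put $i$ in row $b$ if the path of $x_i$ has $b$ variables. Let
$\omega$ be the linear map sending a tabloid to the sum of the weights of its
linkings. It is $S_n$-linear for the action on $x$, and its values are
symmetric in the variables of each positive level. For a function $R$ with this
symmetry, let $R_\nu$ be obtained by setting $|s|$ variables of level $a$ equal
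to $u_s$, for each string $s$ of each level $a\ge1$.

\begin{lemma}\label{beta}
For every configuration $\nu$, the $S_n$-linear map on $S^\lambda$ given by
\begin{equation}\label{betadef}
\beta_\nu(e)=\frac{\pm1}{\prod_s|s|!}\ \omega(e)_\nu
\prod_{r\prec s}(u_r-u_s)^{r\wedge s},
\end{equation}
with a suitable sign depending only on $\lambda$, sends $e_T$ to $B_{T,\nu}$.
In each term of \eqref{B}, every $x_i$ occurs in exactly $d(\nu)$ factors, and
every $u_s$ of positive level occurs in exactly $q_s$ factors.
\end{lemma}

\begin{proof}
The map is $S_n$-linear because the last product in \eqref{betadef} is
symmetric in $x$. A linking that contributes to $\omega(e_T)$ distributes the
variables among the columns of $T$, the path of $x_i$ going to the column of
$i$. A column of height $h$ receives a set $A^a$ of $\max(h-a,0)$ variables of
level $a$. Given such a distribution, the linking can be chosen freely within
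each column.

Fix a distribution and a column. Order $A^0$ from top to bottom, and the other
$A^a$ arbitrarily. The sign contributed by this column is that of the
permutation sorting $A^0$ by path length. Extend each injection
$A^a\to A^{a-1}$, $1\le a<h$, to a bijection $\{*\}\cup A^a\to A^{a-1}$, with
$*$ placed first. The sorted order on $A^{a-1}$ is the image of $*$ followed by
the image of the sorted order on $A^a$. So the sign is the product of the signs
of these bijections. The signed sum of weights for the column is therefore
\[
\prod_{a=1}^{h-1}\det\Big(\,1\ \Big|\ \frac1{y-z}\,\Big)_{y\in A^{a-1},\,z\in A^a}
=\pm\prod_{a=1}^{h-1}
\frac{\Delta(A^{a-1})\,\Delta(A^a)}{\prod_{y\in A^{a-1},\,z\in A^a}(y-z)}.
\]
Here each matrix has a first column of ones, $\Delta$ is the Vandermonde
product, and the sign depends only on $h$. We have used Cauchy's determinant
with one variable sent to infinity. The numerator on the right is
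$\Delta(A^0)\prod_{a\ge1}\Delta(A^a)^2$, since $A^{h-1}$ has one element.

Now specialize at $\nu$. A distribution contributes zero if it puts two
variables of one string in the same column. The other distributions give the
placements, each $\prod_s|s|!$ times. This proves $\beta_\nu(e_T)=B_{T,\nu}$.

If $i$ lies in a column of height $h$, then $x_i$ occurs in $h-1$ factors of
$\Delta_T$ and in $d(\nu)-(h-1)$ other factors. Let $s$ have level $a\ge1$. To
count the occurrences of $u_s$, start from the sum of $r\wedge s$ over the
strings $r$ of levels $a\pm1$. Each of the $|s|$ columns in $I_s$, of height
$h$ say, changes the count by
\[
2(h-a-1)-(h-a+1)-(h-a-1)=-2 .
\]
The total is $q_s$.
\end{proof}

\begin{lemma}\label{detect}
Let $\xi\in\C^n$ have distinct coordinates, and let $0\ne e\in S^\lambda$. There
are an admissible $\nu$ and a $g\in W(\tau_\nu)$ such that
$[\beta_\nu(e),\Delta_\nu g]$ is nonzero at $x=\xi$.
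\end{lemma}

\begin{proof}
Put $x=\xi$ throughout. The weights of the linkings are linearly independent.
To see this, fix $\phi$, and give the variable of level $a$ on the path of $x_i$
the value $\xi_i+a\varepsilon$. At $\varepsilon=0$, the weight $w(\phi)$ has a
pole of order $n_1+\cdots+n_{\ell-1}$, and every other weight has a pole of
smaller order. Every tabloid has a linking, so $R=\omega(e)$ is nonzero.

Among the configurations with $R_\nu\ne0$, choose one with $\sum_s|s|^2$
maximal. Such configurations exist, since taking all strings of size $1$ only
renames the variables. Let $\Pi$ be the product of all differences
$t^{a-1}_i-t^a_j$. Then $\Pi R$ is a polynomial, symmetric in each positive
level. Moving variables from a string to one of the same level and at least the
same size increases $\sum|s|^2$. So Lemma \ref{div} shows that $\Delta_\nu$
divides $(\Pi R)_\nu$. By \eqref{betadef}, $(\Pi R)_\nu$ is a nonzero constant
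times
\[
\beta_\nu(e)\prod_{r\prec s}(u_r-u_s)^{|r||s|-(r\wedge s)},
\]
and the last product is coprime to $\Delta_\nu$. Hence
$\beta_\nu(e)=\Delta_\nu f$ for a nonzero polynomial $f$, symmetric in the
strings of equal level and size. By Lemma \ref{beta}, the degree of $f$ in $u_s$
is at most $P_s$. So $\nu$ is admissible and $f\in W(\tau_\nu)$.

Take $g=f^\dagger\in W(\tau_\nu)$. By (C) we have
$\Delta_\nu g=(\Delta_\nu f)^\dagger$, and \eqref{pos} gives
$[\beta_\nu(e),\Delta_\nu g]>0$.
\end{proof}

\begin{thm}\label{split}
The formula $\Psi(F)(e)=[\beta_\nu(e),\Delta_\nu F]$, for
$F\in W(\tau_{\nu,k})$ and $e\in S^\lambda$, defines an isomorphism of
$\sll$-modules
\[
\Psi:\bigoplus_{\nu\text{ admissible},\ d(\nu)\le k}W(\tau_{\nu,k})
\longrightarrow\Hom_{S_n}(S^\lambda,V(M(n,k))).
\]
\end{thm}

\begin{proof}
By Lemma \ref{beta} and (B), $\beta_\nu(e)$ is invariant when the $x_i$ have
capacity $d(\nu)$ and the $u_s$ have capacity $q_s$. For fixed $e$, the map
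$F\mapsto\Psi(F)(e)$ is a composite of four steps. We multiply by the invariant
$\Delta_\nu$, which raises the capacities from $P_s$ to $q_s$. We tensor with
the invariant $\beta_\nu(e)$. We contract the two sets of $u$ variables by the
form \eqref{form}. Finally we multiply in the $x$ variables, which adds the
capacities $d(\nu)$ and $k-d(\nu)$. By (B) and (C) each step is $\sll$-linear,
and the result lies in $V(M(n,k))$. Since $F$ is symmetric in $x$, the map
$\Psi(F)$ is $S_n$-linear.

Choose a basis of $W(\tau_\nu)$ for every admissible $\nu$, including those with
$d(\nu)>k$. List all these basis elements as $g_1,\ldots,g_m$. By \eqref{KR},
$m=\dim S^\lambda$. Put $b_j(e)=[\beta_\nu(e),\Delta_\nu g_j]\in\C[x]$, where
$\nu$ is the configuration to which $g_j$ belongs. Let $\xi$ have distinct
coordinates. By Lemma \ref{detect}, the $m$ functionals $e\mapsto b_j(e)(\xi)$
on $S^\lambda$ have no common zero other than $0$. They are therefore linearly
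independent.

An element of the domain of $\Psi$ has the form $\sum_jh_j(x)g_j$ with symmetric
polynomials $h_j$, and its image is $\sum_jh_jb_j$. If the image is zero, then
every $h_j$ vanishes at every such $\xi$, so $h_j=0$. Thus $\Psi$ is injective.
Since
\[
\dim W(\tau_{\nu,k})=\binom{n+k-d(\nu)}{n}\dim W(\tau_\nu),
\]
the two sides have the same dimension, by \eqref{KR} and \eqref{SW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
The GZ-basis of $S^\lambda$ is indexed by the standard tableaux $T$ of shape
$\lambda$, and $X_i$ acts on the vector indexed by $T$ as $c_T(i)$ \cite{Mu,OV}.
So $Y_T$ is a nonzero multiple of the projection onto that vector.

We recall why $Y_Te_T\ne0$ (see \cite{Mu}). Let $n$ lie in row $b$ of $T$, and
let $T'$ be $T$ without $n$. Consider the map that deletes $n$ from the tabloids
having it in row $b$ and kills the other tabloids. It is $S_{n-1}$-linear and
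sends $e_T$ to $e_{T'}$. By induction on $n$ we get $Y_{T'}e_T\ne0$. The only
standard tableau of shape $\lambda$ extending $T'$ is $T$, so $Y_Te_T\ne0$.
Hence the vectors $Y_Te_T$ form the GZ-basis of $S^\lambda$.

By Theorems \ref{graphs} and \ref{split} and fact (A), the maps $\Psi(U^jF_G)$,
$0\le j\le\fr(G)$, form a basis of $\Hom_{S_n}(S^\lambda,V(M(n,k)))$. Evaluation
is an isomorphism
\[
\bigoplus_\lambda\Hom_{S_n}(S^\lambda,V(M(n,k)))\otimes S^\lambda
\longrightarrow V(M(n,k)).
\]
So the vectors
\[
\Psi(U^jF_G)(Y_Te_T)=U^jv(T,\nu,G),\qquad 0\le j\le\fr(G),
\]
form a basis of $V(M(n,k))$. Since $\Psi$ commutes with $D$ and $H$, the vector
$v(T,\nu,G)$ lies in $\ker D$ and has rank $(nk-\fr(G))/2$. Thus the basis is a
SJB. For fixed $\lambda,\nu,G,j$ and varying $T$, the vectors form the GZ-basis
of the irreducible submodule $\Psi(U^jF_G)(S^\lambda)$. Thus the basis is a
SGZB.

All ingredients of \eqref{main} have integer coefficients, so (i) follows from
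\eqref{id}. For (ii), note that $k$ enters \eqref{main} only through the range
of $(\nu,G)$. By Remark \ref{nest} these ranges can be taken to increase with
$k$. For each $k$, the starting vectors form a basis of the translation
invariant polynomials of degree at most $k$ in each variable. A vector that
first appears for a larger $k$ is independent of them, so it has degree greater
than $k$ in some variable.
\end{proof}

\begin{example}
Let $n=3$ and $k=2$, and write $x_{ij}=x_i-x_j$. For $\lambda=(2,1)$ there is
one string $s$ of positive level, with $P_s=q_s=1$, and
$\tau_{\nu,2}=((3,1),(1,1))$. The two graphs give $F_G=6$ and
$F_G=2(x_1+x_2+x_3-3u_s)$. If $T$ has first column $1,2$, then
$B_{T,\nu}=x_{12}(x_3-u_s)$, and the two brackets are $6x_{12}$ and
$2x_{12}(x_{13}+x_{23})$. Up to scalars, the complete list is as follows.
\[
\begin{array}{c|c|c}
\text{rows of }T&\text{starting vectors}&\text{sizes of the chains}\\ \hline
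123&1,\quad x_{12}^2+x_{13}^2+x_{23}^2&7,\ 3\\
13\,/\,2&x_{12},\quad x_{12}(x_{13}+x_{23})&5,\ 3\\
12\,/\,3&x_{13}+x_{23},\quad 2x_{12}^2-x_{13}^2-x_{23}^2&5,\ 3\\
1\,/\,2\,/\,3&x_{12}x_{13}x_{23}&1
\end{array}
\]
The sizes add up to $27$.
\end{example}

\section{Orthogonality}

Fix $\lambda$ and a rank $\rho$. Number the pairs $(\nu,G)$ for $\lambda$ with
$\fr(G)=nk-2\rho$ as $1,\ldots,m$, and write $v_{T,1},\ldots,v_{T,m}$ for the
corresponding vectors \eqref{main}. Fix one standard tableau $T_0$ of shape
$\lambda$, and put $a_{ij}=\langle v_{T_0,i},v_{T_0,j}\rangle$. These are
integers. For every standard $T$ of shape $\lambda$ and $1\le j\le m$, define
\begin{equation}\label{gram}
w_{T,j}=\det\begin{pmatrix}
a_{11}&\cdots&a_{1j}\\
\vdots&&\vdots\\
a_{j-1,1}&\cdots&a_{j-1,j}\\
v_{T,1}&\cdots&v_{T,j}
\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mt2}]
The passage from the $v_{T,j}$ to the $w_{T,j}$ is triangular and integral. Its
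diagonal entries are positive, and it is the same for every $T$. So the
$w_{T,j}$ lie in $\ker D$ and start the chains of an integral SGZB. Formula
\eqref{sv} follows from (A).

Write $v_{T,i}=\psi_i(Y_Te_T)$, where $\psi_i$ is the corresponding map
$\Psi(F_G)$. By Schur's lemma, each form
$\langle\psi_i(\cdot),\psi_j(\cdot)\rangle$ is a multiple of one fixed invariant
inner product on $S^\lambda$. So the matrix
$(\langle v_{T,i},v_{T,j}\rangle)$ is a positive multiple of $(a_{ij})$. For
$i<j$, it follows that $\langle w_{T,j},v_{T,i}\rangle$ is a determinant with
two proportional rows. Hence $w_{T,1},\ldots,w_{T,m}$ are orthogonal.

Starting vectors of different ranks are orthogonal. So are those with different
tableaux, because the $X_i$ are self-adjoint. Finally, let $f,g$ be distinct
starting vectors and let $i\ge j$. Then
$\langle U^if,U^jg\rangle=\langle f,D^iU^jg\rangle=0$, since $D^iU^jg$ is a
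multiple of $g$, possibly zero, by \eqref{du}.
\end{proof}

\begin{remark}\label{unequal}
Write an arbitrary product of chains as
$M(n_1,k_1)\times\cdots\times M(n_b,k_b)$ with distinct $k_i$. In each factor
choose a chain of the basis of Theorem \ref{mt2}, with $l_i+1$ vectors. On the
tensor products of these vectors, $U$ acts as the up operator of
$M(b,l_1,\ldots,l_b)$. By \eqref{sv}, their squared lengths are proportional to
the weights \eqref{ip} for that poset. Apply the linear BTK algorithm to every
such choice of chains. By Theorem \ref{mt3} the result is an orthogonal SJB of
the whole product. It is a union of tensor product GZ-bases for
$S_{n_1}\times\cdots\times S_{n_b}$, since the coefficients used by the
algorithm depend only on the $l_i$.
\end{remark}

We finish by showing that Theorems \ref{mt1}(ii) and \ref{mt2} cannot be
realized by the same bases.

\begin{pro}\label{nogo}
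There are no orthogonal SGZB's of the spaces $V(M(4,k))$, $k\ge1$, such that
each starting polynomial for $k$ is, up to a scalar, a starting polynomial for
$k+1$.
\end{pro}

\begin{proof}
The starting vectors of an orthogonal SJB form a basis of the orthogonal
complement of the image of $U$, which is $\ker D$. In a SGZB, the symmetric ones
among them form a basis of the symmetric part of $\ker D$. The translation
invariant symmetric quartics in four variables have the basis
\[
f=m_{22}-m_{211}+6m_{1111},\qquad g=3m_4-4m_{31}+6m_{22},
\]
in terms of monomial symmetric polynomials. The case $k=2$ forces $f$ to be a
starting polynomial, up to a scalar. For $k\ge4$ the other one must then be a
multiple of $g-cf$, with $c$ independent of $k$. Orthogonality requires
$c=\langle g,f\rangle/\langle f,f\rangle$. By \eqref{ip} and \eqref{id},
$\langle x^\alpha,x^\alpha\rangle=(k!)^8/\prod_i\binom{k}{\alpha_i}$. Hence
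\[
\frac{\langle f,f\rangle}{\langle g,f\rangle}=\frac16+\frac\theta3+\theta^2,
\qquad\text{where }\theta=\frac{k-1}{2k}.
\]
This increases strictly with $k$, a contradiction.
\end{proof}

\end{document}
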